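\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\hr}{\mathfrak{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\wt}{\widetilde}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\ceil}[1]{\lceil#1\rceil}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\gk}{\kappa}

\numberwithin{equation}{section}

\begin{document}

\title[Singular $m$-Functions of Bessel Operators]{On the Weyl Solution and the Singular $m$-Function of Perturbed Bessel Operators}
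\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kostenko and Teschl which identifies the singular Weyl--Titchmarsh function of a perturbed Bessel operator with a $Q$-function, up to an explicit entire function, and decides when it is a generalized Nevanlinna function. Only the regular solution is estimated. Parseval's identity then gives the growth of the spectral measure, and the rest follows by letting the arguments of the Green function tend to the singular endpoint. The argument treats all angular momenta $l\ge-\frac12$ at once and does not require semiboundedness.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The subject of this note is the perturbed Bessel expression
\be\label{eq:tau}
\tau=-\frac{d^2}{dx^2}+\frac{l(l+1)}{x^2}+q(x),\qquad l\ge-\frac12,\quad x\in\R_+=(0,\infty),
\ee
under the following standing assumption.

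\begin{hypothesis}\label{hyp}
The potential $q\in L^1_{\mathrm{loc}}(\R_+)$ is real, $\tau$ is limit point at $\infty$, and
\be\label{eq:q}
xq(x)\in L^1(0,1)\ \text{ if }l>-\tfrac12,\qquad
x(1-\log x)q(x)\in L^1(0,1)\ \text{ if }l=-\tfrac12.
\ee
\end{hypothesis}

Let $H$ be the self-adjoint realization of $\tau$ in $L^2(\R_+)$, subject for $l<\frac12$ to the boundary condition
\be\label{eq:bc}
\lim_{x\to0}x^l\big((l+1)f(x)-xf'(x)\big)=0
\ee
(see \cite[Thm.~2.4]{kst1}). Throughout we write
\be\label{eq:nk}
n=\floor{l+\tfrac12},\qquad \gk=\floor{\tfrac l2+\tfrac34}=\ceil{\tfrac n2}.
\ee

The equation $\tau u=zu$ has a regular solution $\phi(z,x)\sim x^{l+1}$ and a second solution $\theta(z,x)$, both real entire in $z$, with $W(\theta,\phi)=\theta\phi'-\theta'\phi=1$. The singular Weyl function $M$ is determined by
\be\label{eq:psi}
\psi(z,x)=\theta(z,x)+M(z)\phi(z,x)\in L^2(1,\infty),\qquad z\in\C\setminus\R.
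\ee
Any real entire multiple of $\phi$ may be added to $\theta$, so the analytic nature of $M$ depends on the choice of $\theta$.

For analytic potentials of Fuchs type, Fulton and Langer \cite{fl} showed that the Frobenius solutions lead to a generalized Nevanlinna function. Dijksma and Shondin \cite{dsh} and Kurasov and Luger \cite{kulu} related $M$ to super singular perturbations in the free and in the Coulomb case. Kostenko and Teschl \cite[Thm.~4.5]{kt} settled the whole class \eqref{eq:q}. They showed that $M$ differs from a certain $Q$-function $\wt M$ by an entire function which can be read off from $\theta$, and that $M\in N_\gk^\infty$ whenever $\theta$ is of \emph{Frobenius type}, that is \cite[Def.~3.10]{kt},
\be\label{eq:frob}
\lim_{x\to0}x^{-l-1}\partial_z^{n+1}\theta(z,x)=0,\qquad z\in\C.
\ee
They also determined which negative integer powers of $1+|\lam|$ are integrable with respect to the spectral measure $\rho$. Their proof builds series for $\phi$ and $\theta$ by means of Hardy inequalities, describes the scale of spaces of $H$ near $0$, and evaluates limits of Wronskians separately for odd and even $n$.

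Several other approaches are known. Kostenko, Sakhnovich, and Teschl obtained a Weyl function of index at most $\ceil{\frac{l+1}2}$ from high energy asymptotics of $\phi$ \cite{kst2}. Later they obtained one of index $\gk$ by repeated commutation \cite[Cor.~3.12]{kst3}; there $H$ is semibounded, \eqref{eq:q} is strengthened when $l+\frac12$ is an integer, and the asymptotics of solutions from \cite{kt} are used. Commutation and Krein strings give the leading asymptotics of $\rho$ in \cite{kt2}. Larger classes of equations are treated by Langer and Woracek \cite{lw} with Pontryagin space models and by Piorkowski and Stanfill \cite{ps} with iterated Darboux transforms.

We prove the full theorem of \cite{kt} (Theorem~\ref{th:main} below; Remark~\ref{rem:cmp} explains a corrected sign) without estimating $\theta$ and without induction on $l$. There are three steps:
\begin{enumerate}
\item Near $x=0$ the quotient $\phi(\lam,x)/\phi(0,x)$ has a majorant which does not depend on $x$ and is valid for all real $\lam$.
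\item Parseval's identity for one rescaled bump function gives $\rho([-R,R])\asymp R^{l+3/2}$.
\item By (1) and (2), dominated convergence applies to the eigenfunction expansion of the Green function as one argument tends to $0$. This gives
\be\label{eq:idea}
\psi(z,x)=p(z,x)+\int_\R K(z,\lam)\phi(\lam,x)\,d\rho(\lam),
\ee
where $p$ is a polynomial in $z$ of degree at most $n$ and $K$ is the regularized Cauchy kernel for which $\wt M=\int K\,d\rho$.
\end{enumerate}
Subtracting $\wt M\phi$ from \eqref{eq:idea} shows at once that $\psi-\wt M\phi$ is entire and of Frobenius type, which is the heart of the theorem.

Apart from the definition of $H$, we quote two things, both also used in \cite{kt} and neither specific to Bessel operators. One is the spectral transformation of \cite{gz,kst2}, and the other is the Krein--Langer description of $N_\gk^\infty$. No result of \cite{kt} is used.

The individual devices are not new. The monotone energy in step (1) is that of the Sonin--P\'olya theorem \cite[\S7.31]{sz}. The power series for $\phi$ is standard in the theory of strings (cf.\ \cite{kot,ps}). Bounding a spectral function by test functions concentrated at the endpoint goes back to Marchenko and Levitan (cf.\ \cite{mar}); for singular strings, Kotani \cite{kot} relates its growth to the endpoint through the Green function by a different argument. A limit of the Green function at $0$, formed with Wronskians against $\theta$, occurs in \cite[Lem.~4.4]{kt}. The subtraction of $\wt M\phi$ imitates the definition of orthogonal polynomials of the second kind. A similar cancellation is used in \cite[Thm.~4.1]{kst2} to recover $M$ from $\rho$ up to an unspecified entire function. What appears to be new is the use of \eqref{eq:idea} to identify that function.

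Section~\ref{sec:ex} illustrates \eqref{eq:idea} in the free case. Steps (1), (2), and (3) are carried out in Sections~\ref{sec:phi}, \ref{sec:rho}, and \ref{sec:m}, and Appendix~\ref{app} states the Krein--Langer theorem. We write $a\asymp b$ if $a/b$ stays between two positive constants, and $z^*$ for the complex conjugate of $z$.

\section{An example}
\label{sec:ex}

Let $l=0$ and $q=0$, so that $n=\gk=0$. The admissible fundamental systems are
\[
\phi(z,x)=\frac{\sin(\sqrt z\,x)}{\sqrt z},\qquad \theta(z,x)=\cos(\sqrt z\,x)+F(z)\phi(z,x),
\]
with $F$ real entire. Here $\psi(z,x)=\E^{-\sqrt{-z}\,x}$ and $d\rho=\pi^{-1}\sqrt\lam\,d\lam$ on $[0,\infty)$. Formula \eqref{eq:idea} is the elementary identity
\[
\psi(z,x)=\re\psi(\I,x)+\frac1\pi\int_0^\infty\Big(\frac1{\lam-z}-\frac\lam{1+\lam^2}\Big)\sin(\sqrt\lam\,x)\,d\lam .
\]
Moreover,
\be\label{eq:ex}
\lim_{x\to0}x^{-1}\partial_z\theta(z,x)=F'(z),\qquad M(z)=-\sqrt{-z}-F(z).
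\ee
Thus $M$ is a Herglotz--Nevanlinna function exactly when $F(z)=a_0+a_1z$ with $a_1\le0$.

\section{Asymptotics of the regular solution}
\label{sec:phi}

We start at $z=0$, with a result that goes back to B\^ocher \cite{boc}.

\begin{lemma}\label{lem:phi0}
The equation $\tau u=0$ has a real solution $\phi_0$ with $x^{-l-1}\phi_0(x)\to1$ and $x\phi_0'(x)/\phi_0(x)\to l+1$ as $x\to0$.
\end{lemma}

\begin{proof}
The function $\phi_0=x^{l+1}h$ is a solution if $(x^{2l+2}h')'=x^{2l+2}qh$. Consider therefore
\[
h(x)=1+\int_0^x k(x,y)q(y)h(y)\,dy,\qquad k(x,y)=y^{2l+2}\int_y^x t^{-2l-2}dt .
\]
For $0<y\le x\le1$ we have $0\le k\le y/(2l+1)$ if $l>-\frac12$, and $0\le k\le y(1-\log y)$ if $l=-\frac12$. By \eqref{eq:q} the integral operator is a contraction on $C[0,a]$ for small $a$. The resulting solution $h$ is real, $h(0)=1$, and $x^{2l+2}h'(x)=\int_0^xy^{2l+2}qh\,dy$. Hence $|xh'(x)|\le\|h\|_\infty\int_0^xy|q|\,dy\to0$.
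\end{proof}

Fix $c>0$ so small that
\be\label{eq:c}
\phi_0(x)\asymp x^{l+1},\qquad 0<\frac{x\phi_0'(x)}{\phi_0(x)}\le l+2,\qquad 0<x\le c.
\ee
In particular, $w=\phi_0^2$ is increasing on $(0,c]$. On this interval
\be\label{eq:fact}
\tau(\phi_0v)=-\phi_0^{-1}(wv')'=-\phi_0\Big(v''+2\frac{\phi_0'}{\phi_0}v'\Big).
\ee

\begin{lemma}\label{lem:phi}
There is a solution $\phi(z,x)$ of $\tau u=zu$ which is real entire in $z$, lies in $L^2(0,c)$, and satisfies \eqref{eq:bc}. For $0<x\le c$ the quotient $v(z,x)=\phi(z,x)/\phi_0(x)$ obeys
\begin{align}
|v(z,x)-1|&\le\cosh\big(x\sqrt{|z|}\big)-1, && z\in\C,\label{eq:v1}\\
|v(\lam,x)|&\le V(\lam):=1+|v(\lam,c)|, && \lam\in\R.\label{eq:v2}
\end{align}
\end{lemma}

\begin{proof}
Put
\[
v(z,x)=\sum_{j\ge0}(-z)^jv_j(x),\qquad v_0=1,\qquad v_{j+1}(x)=\int_0^x\frac1{w(t)}\int_0^tw(y)v_j(y)\,dy\,dt.
\]
Since $w$ increases, induction gives $0\le v_{j+1}'(x)\le\int_0^xv_j\,dy$ and $0\le v_j(x)\le x^{2j}/(2j)!$. Thus $v$ and $v'$ are real entire in $z$, \eqref{eq:v1} holds, $v'(z,x)=O(x)$, and $-(wv')'=zwv$. By \eqref{eq:fact}, $\phi=\phi_0v$ solves $\tau\phi=z\phi$ on $(0,c]$, and we continue it to $\R_+$ as a solution. It satisfies \eqref{eq:bc} because $x\phi'/\phi\to l+1$ and $x^l\phi=O(1)$.

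If $\lam\le0$, all terms of the series are nonnegative and nondecreasing in $x$, so $1\le v(\lam,x)\le v(\lam,c)$. If $\lam>0$, then
\[
(\lam v^2+v'^2)'=2v'(\lam v+v'')=-2\frac{w'}{w}v'^2\le0.
\]
Since $\lam v^2+v'^2\to\lam$ as $x\to0$, we get $|v(\lam,x)|\le1$. This proves \eqref{eq:v2}.
\end{proof}

Any solution $\theta$ with $W(\theta,\phi)=1$ satisfies $(\theta/\phi)'=-\phi^{-2}$ near $0$, and hence
\be\label{eq:theta}
\theta\sim\frac{x^{-l}}{2l+1}\quad(l>-\tfrac12),\qquad \theta\sim-x^{1/2}\log x\quad(l=-\tfrac12).
\ee
So $\phi$ is the only solution asymptotic to $x^{l+1}$, our normalization is that of \cite{kt}, and $\tau$ is limit point at $0$ for $l\ge\frac12$.

\section{The spectral measure}
\label{sec:rho}

\subsection{Some general facts}

The following statements hold for every Schr\"odinger operator with separated boundary conditions that has a nontrivial real entire solution $\phi$ lying in its domain near the left endpoint \cite[\S\S2--3]{kst2} (see also \cite{gz}). By Lemma~\ref{lem:phi} they apply to $H$.

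\begin{enumerate}
\item[(a)] There is a real entire solution $\theta$ with $W(\theta,\phi)=1$. For any such $\theta$, the function $M$ in \eqref{eq:psi} is holomorphic on $\C\setminus\R$ and $M(z^*)=M(z)^*$. The kernel of $(H-z)^{-1}$ is $G(z,x,y)=G(z,y,x)=\phi(z,x)\psi(z,y)$, $x\le y$.
\item[(b)] Stieltjes inversion of $M$ defines a locally finite positive measure $\rho$. The map $(Uf)(\lam)=\int_0^\infty\phi(\lam,x)f(x)\,dx$ extends from compactly supported $f$ to a unitary operator $U:L^2(\R_+)\to L^2(\R,d\rho)$, which turns $H$ into multiplication by $\lam$.
\item[(c)] For $x>0$, $z\in\C\setminus\R$, and $j\in\N_0$,
\be\label{eq:UG}
\big(U\partial_z^jG(z,x,.)\big)(\lam)=\frac{j!\,\phi(\lam,x)}{(\lam-z)^{j+1}}.
\ee
\end{enumerate}
From now on $\theta$ is an arbitrary solution as in (a).

By \eqref{eq:UG}, the continuous functions $G(z,.,y)-G(\I,.,y)$ and $(z-\I)(H-z)^{-1}G(\I,.,y)$ have the same transform, so they coincide. Evaluating at $x$ and using Parseval's identity, we obtain the absolutely convergent expansion
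\be\label{eq:G}
G(z,x,y)-G(\I,x,y)=\int_\R\Big(\frac1{\lam-z}-\frac1{\lam-\I}\Big)\phi(\lam,x)\phi(\lam,y)\,d\rho(\lam).
\ee

\subsection{Growth of the spectral measure}

\begin{lemma}\label{lem:rho}
For large $R$ we have $\rho([-R,R])\asymp R^{l+3/2}$. In particular,
\be\label{eq:rho}
\int_\R\frac{d\rho(\lam)}{(1+|\lam|)^{n+2}}<\infty,\qquad\int_\R\frac{d\rho(\lam)}{(1+|\lam|)^{n+1}}=\infty.
\ee
\end{lemma}

\begin{proof}
Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$. For $0<\eps\le c$ set
\[
f_\eps(x)=\phi_0(x)\chi(x/\eps),\qquad a_\eps=\int_0^\eps w(x)\chi(x/\eps)\,dx.
\]
By \eqref{eq:c} and \eqref{eq:fact} we have $f_\eps\in\dom(H)$ and
\[
\|f_\eps\|^2\asymp a_\eps\asymp\eps^{2l+3},\qquad\|Hf_\eps\|\le B\eps^{-2}\|f_\eps\|,
\]
with $B>0$ independent of $\eps$. The number $(Uf_\eps)(\lam)/a_\eps$ is an average of $v(\lam,.)$ over $(0,\eps)$, so \eqref{eq:v1} gives
\[
\big|(Uf_\eps)(\lam)/a_\eps-1\big|\le\cosh\big(\eps\sqrt{|\lam|}\big)-1.
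\]
For $R=\eps^{-2}$, Parseval's identity therefore yields
\[
(2-\cosh1)^2a_\eps^2\,\rho([-R,R])\le\|f_\eps\|^2,
\]
where $2-\cosh1>0$. For $R=2B\eps^{-2}$ we have $\int_{|\lam|>R}|Uf_\eps|^2d\rho\le R^{-2}\|Hf_\eps\|^2\le\frac14\|f_\eps\|^2$, and hence
\[
\tfrac34\|f_\eps\|^2\le\cosh^2\big(\sqrt{2B}\big)\,a_\eps^2\,\rho([-R,R]).
\]
As $\|f_\eps\|^2/a_\eps^2\asymp\eps^{-2l-3}$, the first claim follows. Consequently, for $s>0$,
\[
\int_\R(1+|\lam|)^{-s}d\rho(\lam)=s\int_0^\infty\rho([-R,R])(1+R)^{-s-1}dR
\]
is finite exactly when $s>l+\frac32$. Finally, $n+1\le l+\frac32<n+2$.
\end{proof}

By \eqref{eq:UG} with $x=c$, the function $v(\lam,c)/(\lam-\I)$ lies in $L^2(\R,d\rho)$. Together with \eqref{eq:rho} this gives
\be\label{eq:dom}
\int_\R\frac{V(\lam)^2}{(1+|\lam|)^{n+2}}\,d\rho(\lam)<\infty,
\ee
which provides the majorant for every limit taken below.

\section{Singular $m$-functions}
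\label{sec:m}

\subsection{The $Q$-function}

Let $\hr_s$, $s\in\Z$, be the scale of spaces of $H$. Under the extension $\wt U$ of $U$, the space $\hr_s$ becomes $L^2(\R,(1+|\lam|)^sd\rho)$, the extension $\wt H:\hr_s\to\hr_{s-2}$ of $H$ becomes multiplication by $\lam$, and the pairing of $\hr_{-s}$ with $\hr_s$ becomes $(f,g)=\int(\wt Uf)^*\,\wt Ug\,d\rho$. A locally integrable function is regarded as an element of $\hr_{-2}$ if integration against it agrees with that element on the compactly supported functions in $\dom(H)$. For $l\ge\frac12$ this is unambiguous, since both endpoints are limit point and these functions are then dense in $\hr_2$.

Write $\psi^{(j)}=\partial_z^j\psi$, and put $\eta=0$ for odd $n$ and $\eta=1$ for even $n$, so that $n+1=2\gk+\eta$. The $Q$-function of \cite{kt} is
\be\label{eq:Q}
\wt M(z)=(1+z^2)^\gk\Big(\varphi_\gk,\big((\wt H-z)^{-1}-\eta\mathcal R\big)\varphi_\gk\Big),\qquad z\in\C\setminus\sigma(H),
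\ee
where $\mathcal R=\frac12\big((\wt H-\I)^{-1}+(\wt H+\I)^{-1}\big)$ and
\[
\varphi_0=(\wt H-\I)\psi(\I)\quad\text{if }\gk=0,\qquad\varphi_\gk=\frac{\psi^{(\gk-1)}(\I)}{(\gk-1)!}\quad\text{if }\gk\ge1.
\]

\begin{lemma}\label{lem:Q}
We have $\varphi_\gk\in\hr_{-1-\eta}$ and $\wt U\varphi_\gk=(\lam-\I)^{-\gk}$. Hence $\wt M$ is well defined and
\be\label{eq:K}
\wt M(z)=\int_\R K(z,\lam)\,d\rho(\lam),\qquad
K(z,\lam)=\Big(\frac{1+z^2}{1+\lam^2}\Big)^{\gk}\Big(\frac1{\lam-z}-\frac{\eta\lam}{1+\lam^2}\Big).
\ee
\end{lemma}

\begin{proof}
Take $j=\gk$ in \eqref{eq:UG}, divide by $\phi_0(x)$, and let $x\to0$. By \eqref{eq:v1}, the functions $\partial_z^\gk G(z,x,.)/\phi_0(x)$ tend pointwise to $\psi^{(\gk)}(z,.)$. Their transforms $\gk!\,v(\lam,x)(\lam-z)^{-\gk-1}$ tend to $\gk!\,(\lam-z)^{-\gk-1}$ in $L^2(\R,d\rho)$, by \eqref{eq:v2}, \eqref{eq:dom}, and $2\gk+2\ge n+2$. Therefore $\psi^{(\gk)}(z,.)\in L^2(\R_+)$ and $U\psi^{(\gk)}(z,.)=\gk!\,(\lam-z)^{-\gk-1}$.

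Next, $\varphi_\gk=(\wt H-\I)\psi^{(\gk)}(\I)/\gk!$. For $\gk=0$ this is the definition. For $\gk\ge1$ it follows from $(\tau-\I)\psi^{(\gk)}(\I)=\gk\psi^{(\gk-1)}(\I)$, on integrating by parts against compactly supported functions in $\dom(H)$. Thus $\wt U\varphi_\gk=(\lam-\I)^{-\gk}$, and $\varphi_\gk\in\hr_{-1-\eta}$ by \eqref{eq:rho}. The operator in \eqref{eq:Q} maps $\hr_{-1-\eta}$ into $\hr_{1+\eta}$, and \eqref{eq:K} follows.
\end{proof}

Let $\cP$ be the space of polynomials in $z$ of degree at most $n$. Two properties of $K$ can be read off from \eqref{eq:K}; for the second, use $\frac1{\lam-z}-\frac\lam{1+\lam^2}=\frac{1+\lam z}{(\lam-z)(1+\lam^2)}$. For $\lam\in\R$,
\be\label{eq:Kprop}
K(z,\lam)-\frac1{\lam-z}\in\cP,\qquad
|K(z,\lam)|\le\frac{C_R}{|\lam-z|\,(1+|\lam|)^{n+1}}\quad\text{for }|z|\le R.
\ee

\subsection{Main theorem}

Suppose $f$ is holomorphic near $\pm\I$ and $f(z^*)=f(z)^*$. Let $P_f\in\cP$ be the real polynomial for which
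\be\label{eq:P}
g(z)=\frac{f(z)-P_f(z)}{(1+z^2)^\gk}\ \text{ is holomorphic at }\pm\I,\quad\text{and}\quad\eta\,\re g(\I)=0.
\ee
For odd $n=2\gk-1$ this is Hermite interpolation at $\pm\I$. For even $n=2\gk$, interpolation leaves a real multiple of $(1+z^2)^\gk$ free, and the last condition fixes it.

\begin{theorem}[Kostenko--Teschl]\label{th:main}
Assume Hypothesis~\ref{hyp}. Let $\theta$ be any real entire solution with $W(\theta,\phi)=1$, and let $M$ and $\wt M$ be given by \eqref{eq:psi} and \eqref{eq:Q}.
\begin{enumerate}
\item[(i)] There is a real entire function $F$, unique modulo $\cP$, such that
\be\label{eq:F}
\lim_{x\to0}x^{-l-1}\partial_z^{n+1}\theta(z,x)=F^{(n+1)}(z),\qquad z\in\C.
\ee
For every such $F$,
\be\label{eq:main}
M(z)=\wt M(z)+P_M(z)-\big(F(z)-P_F(z)\big),\qquad z\in\C\setminus\sigma(H).
\ee
\item[(ii)] $M\in N_\gk^\infty$ if and only if $F(z)=\sum_{j=0}^{2\gk+1}a_jz^j$ with $a_{2\gk+1}\le0$. In particular, $M\in N_\gk^\infty$ if $\theta$ is of Frobenius type. Solutions of Frobenius type exist.
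\item[(iii)] The spectral measure $\rho$ represents $\wt M$ through \eqref{eq:K} and satisfies \eqref{eq:rho}.
\end{enumerate}
\end{theorem}

The proof rests on the next lemma.

\begin{lemma}\label{lem:key}
The function $F_0=\wt M-M$ extends to a real entire function. Moreover, there are polynomials $p(.,y)\in\cP$, $0<y\le c$, such that
\be\label{eq:key}
\theta(z,y)=p(z,y)+y^{l+1}\big(F_0(z)+o(1)\big),\qquad y\to0,
\ee
locally uniformly in $z\in\C$.
\end{lemma}

\begin{proof}
By Lagrange interpolation at $n+1$ fixed nonreal points, the space $\cP$, viewed as a space of functions on $\C\setminus\R$, is closed under pointwise limits and under integration with respect to a parameter.

Let $0<x<y\le c$. The kernel in \eqref{eq:G} differs from $K(.,\lam)$ by an element of $\cP$, and $G(\I,x,y)$ does not depend on $z$. Dividing \eqref{eq:G} by $\phi_0(x)$, we thus find
\[
v(z,x)\psi(z,y)-\int_\R K(z,\lam)v(\lam,x)\phi(\lam,y)\,d\rho(\lam)\in\cP.
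\]
Here, for fixed nonreal $z$, the integrand is bounded by a multiple of $V(\lam)^2(1+|\lam|)^{-n-2}$ uniformly in $x$, by \eqref{eq:v2} and \eqref{eq:Kprop}. So \eqref{eq:dom} allows us to let $x\to0$, and we obtain $p(.,y)\in\cP$ with
\[
\psi(z,y)=p(z,y)+\int_\R K(z,\lam)\phi(\lam,y)\,d\rho(\lam),\qquad z\in\C\setminus\R.
\]
This is \eqref{eq:idea}. Subtracting $\wt M(z)\phi(z,y)$ and using \eqref{eq:K} gives
\be\label{eq:sub}
\theta(z,y)-F_0(z)\phi(z,y)=p(z,y)+\phi_0(y)r(z,y),
\ee
where
\[
r(z,y)=\int_\R K(z,\lam)\big(v(\lam,y)-v(z,y)\big)\,d\rho(\lam).
\]

The pole at $z=\lam$ cancels, so the integrand of $r$ is entire in $z$. Fix $R>0$. For each $\lam$, one of the circles $|z|=R$ and $|z|=R+2$ has distance at least $1$ from $\lam$. By \eqref{eq:Kprop} and the maximum principle on that circle, the integrand is bounded for $|z|\le R$ by
\[
\frac{C_R'}{(1+|\lam|)^{n+2}}\,\max_{|\zeta|\le R+2}|v(\lam,y)-v(\zeta,y)|.
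\]
By \eqref{eq:v1} and \eqref{eq:v2}, the maximum is at most $C_R''V(\lam)$, and it tends to $0$ as $y\to0$ for each $\lam$. Since $V\le V^2$, it follows from \eqref{eq:dom} that $r(.,y)$ is entire and that $r(z,y)\to0$ locally uniformly in $z\in\C$ as $y\to0$.

Given a disc, choose $y$ so small that $\phi(.,y)$ has no zeros in it, which is possible by \eqref{eq:v1}. Then \eqref{eq:sub} continues $F_0$ holomorphically to the disc. Hence $F_0$ is entire, and it is real because $F_0(z^*)=F_0(z)^*$. Now \eqref{eq:sub} holds for all $z\in\C$ and reads $\theta=p+\phi_0\,(F_0v+r)$, which implies \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
(i) Divide \eqref{eq:key} by $y^{l+1}$ and differentiate $n+1$ times in $z$. The polynomial disappears, and locally uniform limits of entire functions may be differentiated. So \eqref{eq:F} holds precisely when $F-F_0\in\cP$.

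The map $f\mapsto P_f$ is real-linear and fixes the real polynomials in $\cP$. Moreover, $P_{\wt M}=0$: by \eqref{eq:K} the function $\wt M(z)/(1+z^2)^\gk$ is holomorphic at $\pm\I$, and for $\eta=1$ its value at $\I$ is $\I\int(1+\lam^2)^{-\gk-1}d\rho$. Hence $P_M=-P_{F_0}$ and $F-P_F=F_0-P_{F_0}$. The right-hand side of \eqref{eq:main} therefore equals $\wt M-F_0=M$.

(ii) Since $2\gk\le n+1$ and $2\gk+2\ge n+2$, \eqref{eq:rho} shows that $\gk$ is the smallest $k\in\N_0$ with $(1+\lam^2)^{-k-1}\in L^1(\R,d\rho)$. By \eqref{eq:K}, $\wt M$ differs from the function $I_\rho$ of Appendix~\ref{app} by a real multiple of $(1+z^2)^\gk$. As $n\le2\gk$, part (i) gives
\[
M=I_\rho-F+(\text{a real polynomial of degree at most }2\gk).
\]
If $F$ has the stated form, then $M\in N_\gk^\infty$ by Theorem~\ref{th:KL}. Conversely, let $M\in N_\gk^\infty$. The measure in its representation from Theorem~\ref{th:KL} is $\rho$, by Stieltjes inversion. So $M-I_\rho$ is a polynomial of degree at most $2\gk+1$ with nonnegative coefficient of $z^{2\gk+1}$, and $F$ has the stated form.

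Condition \eqref{eq:frob} means $F\in\cP$, which is a special case. Finally, $\theta-F_0\phi$ is of Frobenius type by \eqref{eq:sub}.

(iii) This was shown in Lemmas~\ref{lem:rho} and \ref{lem:Q}.
\end{proof}

\begin{remark}\label{rem:cmp}
We compare Theorem~\ref{th:main} with the statement printed in \cite[Thm.~4.5]{kt}.
\begin{enumerate}
\item The function $F$ is the same in both; \eqref{eq:F} is the relation in \cite[Def.~3.10]{kt}. In \cite{kt} the term $F-P_F$ enters with a plus sign, and the condition is $a_{2\gk+1}\ge0$. Both signs have to be reversed, as \eqref{eq:ex} shows for $F(z)=z$. The Frobenius case is not affected.
\item For odd $n$, our $P_f$ is the one defined in \cite{kt}. For even $n$, the definition there imposes $n+2$ real conditions on $n+1$ coefficients. Definition \eqref{eq:P} removes the surplus condition and agrees with the explicit formula for $n=2$ in \cite[Lem.~4.7]{kt}.
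\item The introduction of \cite{kt} phrases the Frobenius property as $W_x(u,g)\to0$ for $x\to0$, where $u=\partial_z^{n+1}\theta(z,.)$ and $g=\theta(z_0,.)$. This version is covered as well. Indeed, $u/g\to0$ by \eqref{eq:theta} and \eqref{eq:F}. Thus $u(x)=-g(x)\int_0^xW_t(u,g)g(t)^{-2}dt=o(x^{l+1})$ by \eqref{eq:theta}, which is \eqref{eq:frob}.
\end{enumerate}
\end{remark}

\appendix

\section{Generalized Nevanlinna functions}
\label{app}

For $m\in\N_0$, a function $N$ meromorphic in $\C\setminus\R$ with $N(z^*)=N(z)^*$ belongs to $N_m$ if the kernel $(N(z)-N(\zeta)^*)/(z-\zeta^*)$ has exactly $m$ negative squares. It belongs to $N_m^\infty$ if, in addition, it has no nonreal poles and no finite generalized poles of nonpositive type.

Call a positive Borel measure $\mu$ on $\R$ \emph{tempered} if $(1+\lam^2)^{-k-1}\in L^1(\R,d\mu)$ for some $k\in\N_0$. Let $k=k(\mu)$ be the smallest such number and put
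\[
I_\mu(z)=(1+z^2)^k\int_\R\Big(\frac1{\lam-z}-\frac\lam{1+\lam^2}\Big)\frac{d\mu(\lam)}{(1+\lam^2)^k}.
\]
The following result is due to Krein and Langer \cite[Thm.~3.1, Lem.~3.3]{krlan}; see also \cite[App.~C]{kst2}.

\begin{theorem}\label{th:KL}
A function $N$ lies in one of the classes $N_m^\infty$ if and only if $N=I_\mu+E$ with a tempered measure $\mu$ and a real polynomial $E$. The measure $\mu$ is recovered from $N$ by Stieltjes inversion. With $k=k(\mu)$ one has $m\ge k$, and $m=k$ if and only if $\deg E\le2k+1$ and the coefficient of $z^{2k+1}$ in $E$ is nonnegative.
\end{theorem}

\end{document}
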